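\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbf{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The weighted Riesz inequality for all exponents]{On the weighted M. Riesz inequality for harmonic functions in the whole range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_+$ and $P_-$ be the analytic and co-analytic projections on the unit circle. We determine, for all $1<p<\infty$ and $b>0$, the best constant in
$$\|f\|_p\le C\,\|(|P_+f|^2+b|P_-f|^2)^{1/2}\|_p .$$
The formula found by Kalaj for $p\le2$ is valid for every $b$ if and only if $p\le4$. For $p>4$ it is valid exactly on a compact interval of weights, and outside this interval the constant is given by a finite-dimensional min--max formula. The latter comes from a necessary and sufficient pointwise criterion, which applies in both directions to every positive continuous homogeneous function of $|P_+f|$ and $|P_-f|$. The criterion also shows that the Hollenbeck--Verbitsky conjecture is false for every $p\in(4/3,2)$, the range in which it was open.
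\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $1<p<\infty$ and $\bar p=\max\{p,p/(p-1)\}$. Integrals over the unit circle $\T$ are taken with respect to normalized arc length, and functions of the Hardy space $H^p$ are identified with their boundary values. By the theorem of M.~Riesz, each $f\in L^p(\T)$ has the form $f=g+\bar h$ with $g,h\in H^p$. If $h(0)=0$, then $g=P_+f$ and $\bar h=P_-f$.

The sharp forms of the Riesz theorem for real functions are due to Pichorides \cite{pik}, Cole (see \cite{gam}) and Verbitsky \cite{ver}. Hollenbeck and Verbitsky \cite{hv1} computed the norm of $P_+$. In \cite{hv2} they conjectured that
\begin{equation}\label{HV}
\|(|P_+f|^s+|P_-f|^s)^{1/s}\|_p\le \frac{2^{1/s}}{2\sin\frac{\pi}{2\bar p}}\,\|f\|_p
\end{equation}
whenever $0<s<\csc^2\frac{\pi}{2\bar p}$. Kalaj \cite{tams} settled the case $s=2$. After further work in \cite{mm}, Melentijevi\'c \cite{mel} treated $p\ge2$ and $p\le4/3$. For $4/3<p<2$, Jaguzovi\'c \cite{jag} proved \eqref{HV} when $s\le p/(p-1)$. He also noticed that the pointwise inequality used in these proofs fails for $p=3/2$, $s=4$, which left the conjecture itself undecided. The version of \eqref{HV} with $s=2$ and a weight on $P_-f$ was obtained by Gjokaj, Kalaj and Vujadinovi\'c \cite{gkv} for $p\ge2$, and by Kalaj and Gjokaj \cite{kg} for $p<2$.

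Our main subject is the estimate in the opposite direction,
\begin{equation}\label{main}
\|g+\bar h\|_p\le C\,\|(|g|^s+b|h|^s)^{1/s}\|_p .
\end{equation}
For $b=1$ its best constant is known when $s\ge\min\{p,p/(p-1)\}$, see \cite{tams,mel2,jag}. For arbitrary $b>0$, Kalaj \cite{kal} proved that if $p\le2$, $s=2$ and $\Re(g(0)h(0))\le0$, then the best constant is
\begin{equation}\label{Apb}
A_{p,b}=\left(\frac{1+b+\sqrt{1+b^2+2b\cos(2\pi/p)}}{2b}\right)^{1/2}.
\end{equation}
Thus the one case of the weighted quadratic problem that remained open is \eqref{main} with $p>2$. In \cite{gkv,kg} a single formula serves all $p$, and for $b=1$ so does \eqref{Apb}. One would therefore expect \eqref{Apb} to be the answer for all $p$ and $b$. We prove this for $p\le4$, disprove it for every $p>4$, and find the constant that replaces it.

\section{Main results}
We use the notation
$$\rho=\frac p2,\qquad a=\rho-1,\qquad t_0=\frac{\pi}{\bar p},\qquad c=\cos t_0=\Bigl|\cos\frac\pi p\Bigr|,$$
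$$k(t)=\sin\Bigl(\min\Bigl\{\rho(t-t_0),\frac\pi2\Bigr\}\Bigr),\qquad 0\le t\le\pi,$$
and, for $0\le\kappa\le1$,
$$\alpha(\kappa,b)=\frac{1+b+\sqrt{(1-b)^2+4b\kappa^2}}{2b}=\sup_{u,v>0}\frac{u^2+v^2+2\kappa uv}{u^2+bv^2}.$$
The function $\alpha$ is strictly increasing in $\kappa$. We have $\alpha(c,b)=A_{p,b}^2$, while $\alpha(1,b)=1+1/b$ corresponds to the Cauchy--Schwarz inequality. We consider \eqref{main} for all $g,h\in H^p$ such that
\begin{equation}\label{origin}
\Re(g(0)h(0))\le c\,|g(0)h(0)|.
\end{equation}

\begin{theorem}\label{T1}
Let $b>0$ and let $C_{p,b}$ be the best constant in \eqref{main} for $s=2$.

{\rm(a)} If $1<p\le4$, then $C_{p,b}=A_{p,b}$.

{\rm(b)} If $p>4$, there is $b_p\in(1,\infty)$ such that $C_{p,b}=A_{p,b}$ for $1/b_p\le b\le b_p$, and $C_{p,b}>A_{p,b}$ for all other $b$. More precisely, $C_{p,b}^2=\alpha(\kappa_p(b),b)$, where $\kappa_p(b)=\kappa_p(1/b)\in[c,1]$ is continuous and nondecreasing for $b\ge1$, and
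\begin{equation}\label{kappa}
\kappa_p(b)\ge1-\frac4p\left(\frac{2\sqrt b}{1+b}\right)^{p/2-2}.
\end{equation}
Moreover, $b_p\to\infty$ as $p\downarrow4$, and $b_p\to1$ as $p\to\infty$.

{\rm(c)} For all $p$ and $b$,
$$C_{p,b}^p=\min_{E\ge0}\ \sup_{r>0,\ 0\le t\le\pi}\frac{(1+r^2+2r\cos t)^{p/2}+Er^{p/2}k(t)}{(1+br^2)^{p/2}}.$$
\end{theorem}

Part (c) is a case of a general criterion. Let $N$ be a continuous function on $[0,\infty)^2$ which is homogeneous of degree one and positive away from the origin. Put
$$n(x)=2^{-\rho}N(e^{x/2},e^{-x/2})^p .$$

\begin{theorem}\label{T2}
Let $C>0$.

{\rm(a)} The inequality $\|f\|_p\le C\|N(|P_+f|,|P_-f|)\|_p$ holds for all $f\in L^p(\T)$ if and only if there is $E\ge0$ such that
\begin{equation}\label{crit1}
C^pn(x)-(\cosh x+\cos t)^\rho\ge Ek(t),\qquad x\in\mathbb R,\ t\in[0,\pi].
\end{equation}
In that case $\|g+\bar h\|_p\le C\|N(|g|,|h|)\|_p$ for all $g,h\in H^p$ satisfying \eqref{origin}.

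{\rm(b)} The inequality $\|N(|P_+f|,|P_-f|)\|_p\le C\|f\|_p$ holds for all $f\in L^p(\T)$ if and only if there is $E\ge0$ such that
\begin{equation}\label{crit2}
(\cosh x-\cos t)^\rho-C^{-p}n(x)\ge Ek(t),\qquad x\in\mathbb R,\ t\in[0,\pi].
\end{equation}
\end{theorem}

The threshold $p=4$ is the case $s=2$ of the threshold $p=2s$.

\begin{theorem}\label{T3}
If $\max\{2,p/2\}\le s<\infty$, then for every $b>0$ the best constant in \eqref{main} is
$$A_{p,s,b}=\sup_{u,v>0}\frac{(u^2+v^2+2cuv)^{1/2}}{(u^s+bv^s)^{1/s}}.$$
If $1<s<p/2$, the best constant exceeds $A_{p,s,b}$ for all sufficiently large $b$.
\end{theorem}

\begin{theorem}\label{T4}
Let $4/3<p<2$ and $s_p=\csc^2\frac{\pi}{2\bar p}=\sec^2\frac{\pi}{2p}$. Then \eqref{HV} fails for $s=s_p$ and for all $s<s_p$ sufficiently close to $s_p$.
\end{theorem}

\begin{remark}
a) By Theorem~\ref{T2}, the best constants do not change if \eqref{origin} is replaced by $\Re(g(0)h(0))\le0$ or by $h(0)=0$. Constant functions show that the sector \eqref{origin} cannot be enlarged in Theorem~\ref{T1}(a). For $p\le2$ that statement is Kalaj's theorem, which our proof does not use.

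b) By \eqref{kappa}, formula \eqref{Apb} fails for instance at $p=6$, $b=100$. Also,
$$\lim_{b\to\infty}b\,(C_{p,b}^2-1)=\begin{cases}\cos^2(\pi/p),&p\le4,\\ 1,&p>4,\end{cases}$$
so this limit has a jump at $p=4$.

c) We have no closed expression for $b_p$, nor for the min--max in Theorem~\ref{T1}(c) outside $[1/b_p,b_p]$. Likewise, for $1<s<\max\{2,p/2\}$, $s\ne2$, Theorem~\ref{T2} gives the best constant in \eqref{main} as a min--max, but we do not classify the weights for which it equals $A_{p,s,b}$.
\end{remark}

\section{Strategy of the proof}
The upper bounds come from plurisubharmonic minorants, as in \cite{hv1,tams,kal}. By Cole's theorem, extended to several variables by Hollenbeck, Kalton and Verbitsky \cite{hkv}, an inequality of our type is equivalent to the existence of \emph{some} such minorant. Theorem~\ref{T2} says that the minorant can always be taken to be a multiple of the single function $U(zw)$, where
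$$U(\zeta)=|\zeta|^\rho k(|\arg\zeta|),\qquad \arg\zeta\in[-\pi,\pi].$$
The reason is that outer functions allow us to prescribe $|g/h|$ on $\T$ without changing $gh$. This reduction to one variable is suggested by Kiselman's minimum principle \cite{kis}, but we shall use explicit test functions instead. Up to a rotation, and a simpler continuation of $k$ past its maximum when $p>2$, $U$ is the function used in \cite{pik,ver,hv1,hv2}.

\begin{lemma}\label{sub}
If $g,h\in H^p$ satisfy \eqref{origin}, then $\int_\T U(gh)\ge0$.
\end{lemma}
\begin{proof}
The even $2\pi$-periodic extension of $k$ is $C^1$, apart from convex corners at the multiples of $2\pi$ when $p<2$. On each smooth piece, $k''+\rho^2k$ equals $0$ or $\rho^2$. Hence $k''+\rho^2k\ge0$ as a distribution, and $U$ is subharmonic off the origin. Integration over a period gives $\int k\ge0$, which is the sub-mean inequality at the origin. So $U(gh)$ is subharmonic in the disk. The dilates of $g$ and $h$ converge in $L^p$, and therefore $\int_\T U(gh)\ge U(g(0)h(0))$. The last number is nonnegative by \eqref{origin}.
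\end{proof}

The function $k$ is nondecreasing, vanishes only at $t_0$, and has $k(\pi)=1$. For $p\ge2$ also $k(0)=-1$. To treat all exponents together, put
$$\varepsilon=1,\ \ \tau=t\quad(p\ge2),\qquad\qquad\varepsilon=-1,\ \ \tau=\pi-t\quad(p<2),$$
and let $\tau_*=\min\{\pi,\pi/\rho\}$. Then
\begin{equation}\label{tau}
\cos t=\varepsilon\cos\tau,\qquad k(t)=-\varepsilon\cos\rho\tau\qquad(0\le\tau\le\tau_*),
\end{equation}
and $t=t_0$ corresponds to $\tau=\pi/p$. The only values of $t$ not covered by \eqref{tau} are $t>\pi/\rho$ when $p>2$, and there $k=1$.

\section{Proof of Theorem~\ref{T2}}
Let $\varphi(x,t)$ be the left side of \eqref{crit1} or \eqref{crit2}. In both cases it is nondecreasing in $t$. Below, the upper sign refers to (a) and the lower sign to (b). If $|g/h|=e^x$ and $|\arg(gh)|=t$ at some point, then at that point
\begin{equation}\label{polar}
|g\pm\bar h|^p=(2|gh|)^\rho(\cosh x\pm\cos t)^\rho,\qquad N(|g|,|h|)^p=(2|gh|)^\rho n(x).
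\end{equation}

\begin{proof}[Proof of sufficiency]
Write $f=g\pm\bar h$ with $h(0)=0$, or more generally with \eqref{origin}. Multiply the inequality $\varphi\ge Ek$ by $(2|gh|)^\rho$ and use \eqref{polar}. The result extends by continuity to points where $gh=0$. Now integrate and apply Lemma~\ref{sub}.
\end{proof}

\begin{proof}[Proof of necessity]
Fix $x_1,x_2\in\mathbb R$ and $0<\tau_1<\pi/p<\tau_2<\tau_*$, and let $t_1,t_2$ be the corresponding values of $t$. We claim that
\begin{equation}\label{two}
\frac{\varphi(x_1,t_1)}{|k(t_1)|}+\frac{\varphi(x_2,t_2)}{|k(t_2)|}\ge0 .
\end{equation}
For $0<\delta<1$ let $S_1=\{\zeta\in\T:|\Im\zeta|<\delta\}$ and $S_2=\T\setminus S_1$. Let $\psi(\zeta)=\tau_i\operatorname{sgn}\Im\zeta$ on $S_i$. This step function has mean zero. It has six jumps $d_j$, measured counterclockwise, at points $\zeta_j$. Each $|d_j|$ equals $2\tau_1$ or $\tau_2-\tau_1$, so $\rho|d_j|<\pi$. Consequently
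$$W(z)=-\frac1\pi\sum_{j=1}^6d_j\log(1-\bar\zeta_jz)$$
satisfies $W(0)=0$, $\Im W=\psi$ a.e.\ on $\T$, and $e^{\rho W}\in H^1$. Let $V$ be a holomorphic function whose real part is the Poisson integral of the function equal to $x_i$ on $S_i$. Define
$$g=e^{(W+V)/2},\qquad h=\varepsilon e^{(W-V)/2}.$$
Then $g,h\in H^p$, and a.e.\ on $S_i$ we have $|g/h|=e^{x_i}$ and $|\arg(gh)|=t_i$.

Put $M_i=\int_{S_i}|gh|^\rho$ and $M=M_1+M_2$. The mean value property of $\Re e^{\rho W}$ and \eqref{tau} give
\begin{equation}\label{balance}
M_1|k(t_1)|-M_2|k(t_2)|=1 .
\end{equation}
As $\delta\to0$, the function $|gh|^\rho$ converges a.e.\ on $\T$ to $|(1+z)/(1-z)|^{p\tau_2/\pi}$, which is not integrable. By Fatou's lemma, $M\to\infty$.

Take $f=g\pm\bar h$. The functions $|P_+f|$ and $|P_-f|$ differ from $|g|$ and $|h|$ by at most $|h(0)|$, which is bounded independently of $\delta$. Since $N$ is continuous and homogeneous, for each $\eta>0$ there is $C_\eta$, independent of $\delta$, with
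$$\bigl|N(|P_+f|,|P_-f|)^p-N(|g|,|h|)^p\bigr|\le\eta(|g|+|h|)^p+C_\eta .$$
As $\int_\T(|g|+|h|)^p=O(M)$, the integral of the left side is $o(M)$. The assumed norm inequality and \eqref{polar} now yield
$$M_1\varphi(x_1,t_1)+M_2\varphi(x_2,t_2)\ge-o(M).$$
By \eqref{balance}, $M_1/M_2\to|k(t_2)|/|k(t_1)|$, and \eqref{two} follows.

Inequality \eqref{two} says that, for $0<\tau<\tau_*$, each value of $\varphi/k$ on the set $\{k<0\}$ is at most each value of $\varphi/k$ on $\{k>0\}$. Choose a real number $E$ between these two sets of values. Then $\varphi\ge Ek$ for $0\le\tau\le\tau_*$, by continuity. This persists for the remaining $t$, where $k$ is constant and $\varphi$ is nondecreasing. Finally, if $E<0$, then $\varphi(x,t)\ge\varphi(x,0)\ge Ek(0)>0$, and $E$ may be replaced by $0$.
\end{proof}

\section{Proof of Theorems~\ref{T1} and~\ref{T3}}
The closed formulas rest on the next lemma, which is proved in Section~\ref{last}.

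\begin{lemma}\label{key}
Let $p\ne2$ and $y\in\mathbb R$, and put
$$X_0=\cosh y+c,\qquad m=\frac{\sinh y}{X_0},\qquad\mu=\tanh|y|,\qquad E=X_0^a\sin t_0 .$$
Assume that either

{\rm(i)} $s\ge\max\{2,\rho\}$, or

{\rm(ii)} $p>4$, $s=2$ and $\rho a\mu^2(1+\mu)^{\rho-2}\le2$.

\noindent Then for all $x=y+\xi\in\mathbb R$ and $t\in[0,\pi]$,
\begin{equation}\label{keyineq}
(\cosh x+\cos t)^\rho+Ek(t)\le X_0^\rho\Bigl(\cosh\frac{s\xi}2+m\sinh\frac{s\xi}2\Bigr)^{p/s}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $s>1$, $N(u,v)=(u^s+bv^s)^{1/s}$ and $A=A_{p,s,b}$, so that
$$A^p=\sup_x\frac{(\cosh x+c)^\rho}{n(x)}.$$
Taking $t=t_0$ in \eqref{crit1} shows that the best constant is at least $A$. If $p=2$, then $k(t)=-\cos t$, and \eqref{crit1} holds with $C=A$, $E=1$.

Let $p\ne2$. Since $c>0$ and $s>1$, the quotient defining $A_{p,s,b}$ increases as $(u,v)$ leaves either axis. So the supremum is attained at a finite $x=y$. The function $(A^pn(x))^{s/p}$ is a linear combination of $e^{\pm sx/2}$, and it is tangent to $(\cosh x+c)^{s/2}$ at $y$. Hence $A^pn(x)$ is the right side of \eqref{keyineq}. The first assertion follows from Lemma~\ref{key}(i) and Theorem~\ref{T2}.

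Now let $1<s<\rho$ and $b\ge1$. Then $A\le2$, and we may take $y\ge0$. Stationarity at $y$ means that
$$be^{-(s-1)y}=\frac{e^{-y}+c}{1+ce^{-y}},$$
so $e^y\ge b^{1/(s-1)}$. Suppose that \eqref{crit1} holds with $C=A$. At $(x,t)=(y,0)$ it gives
$$E\ge(\cosh y+1)^\rho-(\cosh y+c)^\rho\ge\rho(1-c)2^{-a}b^{a/(s-1)}.$$
At $e^{sx}=b$, $t=\pi$ it gives $E\le2^{\rho+p/s}b^{\rho/s}$. Since $a/(s-1)>\rho/s$, these bounds are incompatible for large $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Part (a) is the case $s=2$ of Theorem~\ref{T3}. Part (c) is Theorem~\ref{T2}(a) with $r=e^{-x}$, after rescaling $E$.

Let $p>4$, so that $a>1$. We know that $\alpha(c,b)\le C_{p,b}^2\le\alpha(1,b)$, so $\kappa_p(b)\in[c,1]$ is well defined. It is continuous, since $C_{p,b'}\le C_{p,b}\le\sqrt{b'/b}\,C_{p,b'}$ for $b\le b'$. The substitution $x\mapsto-x$ in \eqref{crit1} and the identity $\alpha(\kappa,1/b)=b\alpha(\kappa,b)$ give $\kappa_p(1/b)=\kappa_p(b)$. From now on $b\ge1$.

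For fixed $\kappa\in[c,1]$, the relation $b=(1+\kappa e^y)/(1+\kappa e^{-y})$ is an increasing bijection between $y\ge0$ and $b\ge1$. Since $\alpha=\alpha(\kappa,b)$ is the larger root of $(\alpha-1)(\alpha b-1)=\kappa^2$, we have $\alpha=1+\kappa e^{-y}$. Set
$$X=\frac\alpha2(e^x+be^{-x})=\cosh x+\kappa\cosh(x-y),\qquad Y=\cosh x+\cos t .$$
By Theorem~\ref{T2}, $\kappa_p(b)\le\kappa$ if and only if, for some $E\ge0$,
\begin{equation}\label{XY}
X^\rho-Y^\rho\ge Ek(t)\qquad\text{for all }x,t.
\end{equation}
In this proof we write $X_0=\cosh y+\kappa$, $m=\sinh y/X_0$, $B=1+\kappa\cosh y$ and $x=y+\xi$. Then
\begin{equation}\label{ids}
X=X_0(\cosh\xi+m\sinh\xi),\quad\sinh x-mX=\frac{B\sinh\xi}{X_0},\quad\kappa X_0\le B\le X_0 .
\end{equation}

\emph{Step 1: $\kappa_p$ is nondecreasing.} For fixed $\kappa$ and $t$, let $L(y,\xi)=(X^\rho-Y^\rho)/X_0^a$. It suffices to show that $\ell(y)=\min_\xi L(y,\xi)$ is nonincreasing for $y\ge0$. Indeed, \eqref{XY} then passes from $y$ to every $y'\in[0,y]$, with the same value of $E/X_0^a$. Since $L\to\infty$ as $|\xi|\to\infty$, locally uniformly in $y$, the minimum exists and $\ell$ is continuous. The upper right derivative of $\ell$ is at most the value of $\partial_yL$ at a minimizer. So we need only prove that $\partial_yL\le0$ when $y>0$ and $\xi$ is a minimizer.

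Put $\eta=1-(Y/X)^a\le1$. Differentiation at fixed $\xi$ gives
$$\frac{X_0^a}{\rho X^a}\,\partial_yL=\eta\sinh x-mX\int_0^\eta(1-v)^{1/a}\,dv .$$
Because $a>1$, the integral is at least $\eta-\eta^2/2$, for either sign of $\eta$. By \eqref{ids}, the right side is therefore at most $R/X_0$, where
$$R=\eta B\sinh\xi+\tfrac12\eta^2X\sinh y .$$
We may assume $\eta\ne0$. The equation $\partial_\xi L=0$ reads $\eta\sinh x+\kappa\sinh\xi=0$, that is,
\begin{equation}\label{D}
D\sinh\xi=-\eta\sinh y\cosh\xi,\qquad D=\kappa+\eta\cosh y .
\end{equation}
In particular $\xi\ne0$. The difference $X-Y=\kappa\cosh\xi-\cos t$ is even in $\xi$, and $Y$ is larger at $|\xi|$ than at $-|\xi|$. For fixed $X-Y$, the quantity $X^\rho-Y^\rho$ strictly increases with $Y$ if $\eta>0$, and strictly decreases if $\eta<0$. Minimality thus forces $\eta\xi<0$, and so $D>0$. From \eqref{ids} and \eqref{D} we get $DX=(\kappa X_0+\eta B)\cosh\xi$. Hence
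$$DR=\eta^2\sinh y\cosh\xi\Bigl(\frac{\kappa X_0+\eta B}2-B\Bigr)\le0,$$
as required.

\emph{Step 2: proof of \eqref{kappa}.} Take $\kappa=\kappa_p(b)$ in \eqref{XY}. Since $\min X=\alpha\sqrt b$, the choice $t=\pi$ gives $E\le(\alpha\sqrt b)^\rho$. The choice $(x,t)=(y,0)$ gives $E\ge\rho(1-\kappa)X_0^a$. Now $X_0\ge B=\alpha(1+b)/2$ and $\alpha\le(1+b)/b$, so
$$1-\kappa\le\frac{\alpha\sqrt b}{\rho}\left(\frac{2\sqrt b}{1+b}\right)^a\le\frac2\rho\left(\frac{2\sqrt b}{1+b}\right)^{a-1}.$$

\emph{Step 3: the number $b_p$.} Lemma~\ref{key}(ii) gives \eqref{XY} with $\kappa=c$ for small $y$. Hence $\kappa_p=c$ near $b=1$. By Steps 1 and 2, the set $\{b\ge1:\kappa_p(b)=c\}$ is an interval $[1,b_p]$ with $1<b_p<\infty$. Any fixed $y$ satisfies condition (ii) once $p$ is close enough to $4$, so $b_p\to\infty$ as $p\downarrow4$. For fixed $b>1$ and $p\to\infty$, \eqref{kappa} shows that $1-\kappa_p(b)$ decays exponentially, whereas $1-c\sim\pi^2/(2p^2)$. Thus $b_p\to1$.
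\end{proof}

\section{Proof of Theorem~\ref{T4}}
If \eqref{HV} held along a sequence $s\uparrow s_p$, it would hold for $s=s_p$ by dominated convergence. So suppose that it holds for $s=s_p$, and put $\sigma=s_p/2=1/(1-c)$. By Theorem~\ref{T2}(b), there is $E$ such that
\begin{equation}\label{hvpoint}
\bigl(\sigma(\cosh x-\cos t)\bigr)^\rho-(\cosh\sigma x)^{\rho/\sigma}-Ek(t)\ge0\qquad\text{for all }x,t.
\end{equation}
Equality holds at $(0,t_0)$. The derivative in $t$ must vanish there, which forces $E=\sigma\sin t_0$. In terms of $\delta=\cosh x-1$ and $w=c-\cos t$, the first term of \eqref{hvpoint} is $(1+\sigma(\delta+w))^\rho$, and
\begin{align*}
(\cosh\sigma x)^{\rho/\sigma}&=1+\rho\sigma\delta+\frac{\rho\sigma}2\Bigl(\rho\sigma-\frac{2\sigma^2+1}3\Bigr)\delta^2+O(\delta^3),\\
Ek(t)&=\rho\sigma\Bigl(w-\frac{c\,w^2}{2(1-c^2)}\Bigr)+O(|w|^3).
\end{align*}
Thus the left side of \eqref{hvpoint} equals
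$$\frac{\rho\sigma^2}2\left[\frac{c(1+c)}{3(1-c)}\,\delta^2+2a\,\delta w+\Bigl(a+\frac c{1+c}\Bigr)w^2\right]+O(\delta^3+|w|^3).$$
The quadratic form is nonnegative on the half-plane $\delta\ge0$, hence everywhere. Its determinant is then nonnegative:
$$3a^2(1-c)\le ac(1+c)+c^2 .$$
Let $\beta=2/p-1\in(0,1/2)$. Then $a=-\beta/(1+\beta)$ and $c=\beta r$, where $r=\beta^{-1}\sin(\pi\beta/2)\in(1,\pi/2)$. The last inequality becomes
\begin{equation}\label{J}
3+(1-2\beta)r\le J(\beta):=(1+\beta)r^2 .
\end{equation}
On $(0,1/2]$ the function $\frac1\beta-\frac\pi2\cot\frac{\pi\beta}2$ increases from $0$ to $2-\frac\pi2$. Therefore
$$J'(\beta)=r^2\Bigl[1-2(1+\beta)\Bigl(\frac1\beta-\frac\pi2\cot\frac{\pi\beta}2\Bigr)\Bigr]\ge-\frac{\pi^2}4\Bigl(5-\frac{3\pi}2\Bigr)>-1 .$$
Since $J(1/2)=3$, we get $J(\beta)\le3+\frac12(1-2\beta)$. This contradicts \eqref{J}. \qed

\section{Proof of Lemma~\ref{key}}\label{last}
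By symmetry and continuity we may assume $y>0$. The right side of \eqref{keyineq} is $X_0^\rho$ times the $p$-th power of the power mean of order $s$ of the numbers $e^{\pm\xi/2}$, with weights $(1\pm m)/2$. It is nondecreasing in $s$, so in (i) we may take $s=\max\{2,\rho\}$.

Recall that $\cot\tau=1/\tau-\sum_{j\ge1}\lambda_j\tau^{2j-1}$ for $0<|\tau|<\pi$, with $\lambda_j>0$ and $\lambda_1=1/3$. For $0<\tau<\tau_*$ define the positive functions
\begin{equation}\label{GK}
\begin{split}
G(\tau)&=a\cot a\tau-\rho\cot\rho\tau=\sum_{j\ge1}\lambda_j(\rho^{2j}-a^{2j})\tau^{2j-1},\\
K(\tau)&=\frac{\cot\tau-\rho\cot\rho\tau}a=\sum_{j\ge1}\lambda_j\frac{\rho^{2j}-1}{\rho-1}\tau^{2j-1}.
\end{split}
\end{equation}

\subsection{The case $p\ge4$}
We start from an inequality of the kind used by Verbitsky \cite{ver}, taken here at the exponent $\rho=p/2$:
\begin{equation}\label{verb}
(\cos t)_+^\rho+c^a\sin t_0\,k(t)\le c^\rho,\qquad0\le t\le\pi .
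\end{equation}
To verify it, let $\omega(t)=\sin\rho t/(\sin t\cos^at)$ on $(0,\pi/\rho)$, as in \cite{mel}. The coefficients of $K$ increase with $\rho$, and $K=\tan$ when $\rho=2$. Hence $\omega'/\omega=a(\tan t-K(t))\le0$. On $(0,\pi/\rho)$ the derivative of the left side of \eqref{verb} is $\rho\sin t\cos^at\,(\omega(t)/\omega(t_0)-1)$, and for $t\ge\pi/\rho$ the left side is nonincreasing. So its maximum is its value $c^\rho$ at $t_0$.

Put $\theta=\cosh y/X_0$, so that $1-\theta=c/X_0$ and $m=\theta\mu$. Then
$$\frac{\cosh x+\cos t}{X_0}\le\theta(\cosh\xi+\mu\sinh\xi)+(1-\theta)\frac{(\cos t)_+}c .$$
By convexity and \eqref{verb}, the left side of \eqref{keyineq} is at most $X_0^\rho Z$, where
$$Z=\theta(\cosh\xi+\mu\sinh\xi)^\rho+1-\theta .$$
In case (i), let $u=\cosh(\rho\xi/2)$ and $v=\sinh(\rho\xi/2)$. The power mean inequality gives
$$Z\le\theta(u+\mu v)^2+1-\theta=(u+mv)^2-(1-\theta)(1-\theta\mu^2)v^2\le(u+mv)^2,$$
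which is \eqref{keyineq} for $s=\rho$.

In case (ii), let $w=\tanh\xi$. The second derivative of $r^\rho$ on $[0,1+\mu]$ is at most $2/\mu^2$, so
\begin{align*}
\theta(1+\mu w)^\rho+1-\theta-(1+mw)^\rho&\le\theta(1-\theta)w^2\\
&\le(1-\theta)\bigl(1-(1-w^2)^{\rho/2}\bigr).
\end{align*}
Multiplying by $\cosh^\rho\xi$, we obtain $Z\le(\cosh\xi+m\sinh\xi)^\rho$. This is \eqref{keyineq} for $s=2$.

\subsection{The case $1<p<4$, $p\ne2$}
Now $s=2$. We locate the maximum by following a curve that contains all stationary points. Related arguments for the opposite inequality appear in \cite{mel} and \cite{kg}, and the quotient $\gamma$ below also occurs in \cite{kg}. Put
$$X=\cosh x+c\cosh(x-y),\qquad Y=\cosh x+\varepsilon\cos\tau .$$
For $p>2$ the left side of \eqref{keyineq} is nonincreasing in $t\ge\pi/\rho$. In view of \eqref{tau}, we therefore have to prove that
$$F(x,\tau):=\frac{Y^\rho-\varepsilon E\cos\rho\tau}{X^\rho}\le1,\qquad x\in\mathbb R,\ 0\le\tau\le\tau_* .$$
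We have $F(y,\pi/p)=1$, and $F\to(1+ce^{\mp y})^{-\rho}<1$ uniformly as $x\to\pm\infty$. So $F$ attains its maximum, and it suffices to show that it can do so only at $(y,\pi/p)$.

The function $X$ is a positive multiple of $\cosh(x-x_*)$, where $x_*>0$ because $X'(0)<0$. At points where $Y>0$,
\begin{equation}\label{Ft}
\partial_\tau F=\varepsilon\rho X^{-\rho}(E\sin\rho\tau-Y^a\sin\tau).
\end{equation}
At such points, the equation $\partial_xF=0$ takes either of the equivalent forms
\begin{equation}\label{Fx}
\sinh x=(\cosh x+\Gamma)\tanh(x-x_*),\qquad\Gamma\sinh(x-x_*)=\sinh x_*,
\end{equation}
where $\Gamma=\varepsilon(\cos\tau-EY^{-a}\cos\rho\tau)$. If $0<\tau<\tau_*$ and $\partial_\tau F=0$, then $\Gamma$ equals
$$\gamma(\tau):=\frac{\sin|a|\tau}{\sin\rho\tau}.$$
Set $\gamma(0)=|a|/\rho$. For $0\le\tau<\tau_*$ let $x(\tau)>x_*$ be the solution of \eqref{Fx} with $\Gamma=\gamma(\tau)$, and let
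$$\mathcal E(\tau)=(\cosh x(\tau)+\varepsilon\cos\tau)^a\,\frac{\sin\tau}{\sin\rho\tau},$$
extended continuously to $\tau=0$. Every interior stationary point of $F$ satisfies $x=x(\tau)$ and $\mathcal E(\tau)=E$. Since $\gamma(\pi/p)=c$ and $\tanh(y-x_*)=X'(y)/X(y)=m$, we have $x(\pi/p)=y$ and $\mathcal E(\pi/p)=E$.

\begin{lemma}\label{mono}
The function $\varepsilon\mathcal E$ is strictly increasing on $[0,\tau_*)$.
\end{lemma}
\begin{proof}
Write $z=\cosh x(\tau)>1$. Since $\gamma'/\gamma=G$, equations \eqref{Fx} give $z'=-G(z^2-1)/(z+\gamma)$. Hence
$$\frac{\mathcal E'}{a\mathcal E}=K-\frac1{z+\varepsilon\cos\tau}\Bigl(\frac{z^2-1}{z+\gamma}\,G+\varepsilon\sin\tau\Bigr).$$
As $a$ has the sign $\varepsilon$, we must prove that
\begin{equation}\label{goal}
\frac{z^2-1}{z+\gamma}\,G+\varepsilon\sin\tau<(z+\varepsilon\cos\tau)K,\qquad0<\tau<\tau_* .
\end{equation}
Let $q=(1+2a)/(2+a)\in(0,1)$. Because $|a|<1$,
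$$\rho^{2j}-a^{2j}=(1+2a)\sum_{i=0}^{j-1}\rho^{2i}a^{2(j-1-i)}\le(1+2a)\sum_{i=0}^{j-1}\rho^{2i}=q\,\frac{\rho^{2j}-1}{\rho-1}.$$
So $G\le qK$ by \eqref{GK}. If $p<2$, then $q<1/2$, and $(z^2-1)/(z+\gamma)\le2(z-1)$. The left side of \eqref{goal} is then less than $(z-1)K$, and \eqref{goal} follows.

Let $2<p<4$. By \eqref{GK}, $G\ge(1+2a)\tau/3$, so
\begin{equation}\label{gam}
\frac{\rho\gamma}a=\exp\int_0^\tau G\ge1+\frac{1+2a}6\tau^2>1+\frac{1+2a}3(1-\cos\tau).
\end{equation}
The identity $K\sin\tau=\rho\gamma/a-\cos\tau$ now gives $K\sin\tau>\frac{4+2a}3(1-\cos\tau)$. Equivalently,
$$\sin\tau<\Bigl(1-\frac q2\Bigr)(1+\cos\tau)K .$$
Together with $G\le qK$, this reduces \eqref{goal} to
$$\frac{z-1}{z+\gamma}\bigl(q(z+1)-z-\gamma\bigr)\le\frac q2(1+\cos\tau).$$
The first factor on the left lies in $(0,1)$, and the second is at most $2q-1-\gamma$. By \eqref{gam}, it is thus enough to check that
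$$\frac a{1+a}\Bigl(1+\frac{1+2a}3(1-\cos\tau)\Bigr)+\frac q2(1+\cos\tau)\ge2q-1=\frac{3a}{2+a}.$$
The left side is affine in $\cos\tau$. For $\cos\tau=1$ the inequality holds because $q\le1$. For $\cos\tau=-1$ it reads $(5+4a)(2+a)\ge9(1+a)$, that is, $(1+2a)^2\ge0$.
\end{proof}

\noindent\textbf{End of the proof of Lemma~\ref{key}.}
Let $(x,\tau)$ be a maximum point of $F$. By \eqref{Ft}, $\partial_\tau F<0$ at $\tau=\tau_*$, so $\tau<\tau_*$. If $0<\tau<\tau_*$, then $\mathcal E(\tau)=E$, and Lemma~\ref{mono} gives $(x,\tau)=(y,\pi/p)$.

It remains to exclude $\tau=0$. If $Y=0$ there, then $p<2$ and $x=0$. In that case $Y^a\to\infty$ as $\tau\downarrow0$, so \eqref{Ft} is positive for small $\tau>0$, which is impossible at a maximum. Hence $Y>0$, and maximality together with \eqref{Ft} yields
$$\varepsilon\rho E\le\varepsilon Y^a .$$
It follows that $\Gamma=\varepsilon(1-EY^{-a})\ge|a|/\rho=\gamma(0)$, so $x_*<x\le x(0)$ by \eqref{Fx}. Since $\varepsilon Y^a$ increases with $Y$, Lemma~\ref{mono} gives
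$$\varepsilon Y^a\le\varepsilon\rho\,\mathcal E(0)<\varepsilon\rho\,\mathcal E(\pi/p)=\varepsilon\rho E,$$
a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{gam} \textsc{T. W. Gamelin,} \emph{Uniform algebras and Jensen measures.} London Math. Soc. Lecture Note Ser. 32, Cambridge University Press, 1978.
\bibitem{gkv} \textsc{A. Gjokaj, D. Kalaj, Dj. Vujadinovi\'c,} \emph{On generalized M. Riesz conjugate function theorem for harmonic mappings.} arXiv:2511.01084.
\bibitem{hkv} \textsc{B. Hollenbeck, N. J. Kalton, I. E. Verbitsky,} \emph{Best constants for some operators associated with the Fourier and Hilbert transforms.} Studia Math. 157 (2003), 237--278.
\bibitem{hv1} \textsc{B. Hollenbeck, I. E. Verbitsky,} \emph{Best constants for the Riesz projection.} J. Funct. Anal. 175 (2000), 370--392.
\bibitem{hv2} \textsc{B. Hollenbeck, I. E. Verbitsky,} \emph{Best constant inequalities involving the analytic and co-analytic projection.} Oper. Theory Adv. Appl. 202 (2010), 285--295.
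\bibitem{jag} \textsc{V. Jaguzovi\'c,} \emph{On Hollenbeck--Verbitsky conjecture for $4/3<p<2$ and reverse Riesz-type inequalities for $2<p<4$.} arXiv:2408.17093.
\bibitem{tams} \textsc{D. Kalaj,} \emph{On Riesz type inequalities for harmonic mappings on the unit disk.} Trans. Amer. Math. Soc. 372 (2019), 4031--4051.
\bibitem{kal} \textsc{D. Kalaj,} \emph{On M. Riesz conjugate function theorem for harmonic functions.} arXiv:2310.00464.
\bibitem{kg} \textsc{D. Kalaj, A. Gjokaj,} \emph{Sharp weighted Riesz inequalities for harmonic mappings in the range $1<p<2$.} arXiv:2611.13285.
\bibitem{kis} \textsc{C. O. Kiselman,} \emph{The partial Legendre transformation for plurisubharmonic functions.} Invent. Math. 49 (1978), 137--148.
\bibitem{mel} \textsc{P. Melentijevi\'c,} \emph{Hollenbeck--Verbitsky conjecture on best constant inequalities for analytic and co-analytic projections.} Math. Ann. (2024), doi:10.1007/s00208-023-02639-1.
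\bibitem{mel2} \textsc{P. Melentijevi\'c,} \emph{Best constants in reverse Riesz-type inequalities for analytic and co-analytic projections.} arXiv:2408.02453.
\bibitem{mm} \textsc{P. Melentijevi\'c, M. Markovi\'c,} \emph{Best constants in inequalities involving analytic and co-analytic projections and Riesz's theorem in various function spaces.} Potential Anal., doi:10.1007/s11118-022-10021-0.
\bibitem{pik} \textsc{S. K. Pichorides,} \emph{On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov.} Studia Math. 44 (1972), 165--179.
\bibitem{ver} \textsc{I. E. Verbitsky,} \emph{Estimate of the norm of a function in a Hardy space in terms of the norms of its real and imaginary parts.} Mat. Issled. 54 (1980), 16--20; English transl., Amer. Math. Soc. Transl. (2) 124 (1984), 11--15.
\end{thebibliography}
\end{document}
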